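\documentclass[a4paper,abstracton]{scrartcl}

\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{con}[thm]{Conjecture}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\haar}{\mathbb H}

\title{Random colourings have sparse stabilisers: a~proof by counting cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Colour the vertices of a connected, locally finite graph with infinite motion at random with two colours. Lehner proved that the non-trivial automorphisms preserving the colouring almost surely form a nowhere dense set of Haar measure zero, and that the same holds for closed, subdegree finite permutation groups. We obtain both conclusions from one elementary observation: unless the group is discrete, the colouring almost surely has infinitely many images under the pointwise stabiliser of every finite set. The proof involves no integration, and infinite motion is needed only in the easy discrete case.
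\end{abstract}

\section{Introduction}
\label{sec:intro}

Following Albertson and Collins \cite{ac}, call a vertex colouring of a graph distinguishing if the identity is the only automorphism which preserves it. A graph has infinite motion if each of its non-trivial automorphisms moves infinitely many vertices. Tucker \cite{tucker} conjectured that every connected, locally finite graph with infinite motion has a distinguishing $2$-colouring. Babai \cite{babai} proved this using the classification of finite simple groups, and his theorem has since been extended to locally compact permutation groups \cite{lehner-lc} and to list colourings \cite{lwz}.

These results construct special colourings and do not tell us how a typical one behaves. The following conjecture of Lehner \cite{lehner} is, as far as we know, still open.

\begin{con}
\label{con:random}
Almost every $2$-colouring of a connected, locally finite graph with infinite motion is distinguishing.
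\end{con}

The main result of \cite{lehner} (Theorems 5.6, 5.8 and 6.1 there) is a step in this direction. It applies to these graphs, and more generally to closed, subdegree finite permutation groups with infinite motion. It says that the non-trivial elements preserving a random colouring almost surely form
\begin{itemize}
\item a nowhere dense set in the permutation topology, and
\item a set of Haar measure zero.
\end{itemize}
Lehner proves the two assertions separately. For the first he breaks all elements of a countable dense subset. For the second he shows that the Haar measure is $\sigma$-finite, uses stabilisers of partial colourings to show that the relation ``$\gamma$ preserves $c$'' is measurable in the product space, and then computes the expected measure of the stabiliser by Fubini's theorem.

In this note we replace both arguments, of which the second is by far the longer, by a single one. In a non-discrete group we choose a sequence of permutations and a point moved by each, so that every permutation fixes the earlier points and their chosen images. Whenever a chosen point and its image receive different colours, we gain a new coset of the stabiliser. This happens infinitely often, and both assertions follow from having infinitely many cosets. Dense subsets, partial colourings, joint measurability and Fubini's theorem all drop out. So does the assumption of infinite motion, which is used only for discrete groups.

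The ingredients have familiar sources. Disjoint pairs of the form $\{s,\gamma s\}$ were used to break countable groups by Imrich, Smith, Tucker and Watkins \cite[Lemma~3.3]{istw} and by Lehner \cite[Theorem~5.5]{lehner}. Choosing non-trivial permutations which fix larger and larger finite sets is the classical device behind cardinality theorems such as those of Halin \cite{halin} and Evans \cite{evans}. It is folklore that a closed subgroup of infinite index in a compact group is null. Our contribution is to combine these ideas, and we prove everything we need about them.

Section~\ref{sec:notions} fixes the terminology, and Section~\ref{sec:stabiliser} contains two routine facts on stabilisers. The main argument is in Section~\ref{sec:random}, and Section~\ref{sec:graphs} specialises it to graphs. The further results of \cite{lehner}, such as those on particular classes of graphs, are not revisited.

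\section{Definitions and notation}
\label{sec:notions}

Throughout, $S$ is a countable set and $\Gamma$ is a group of permutations of $S$. We write $\Gamma_s$ for the stabiliser of $s\in S$ and $\Gamma_{(F)}$ for the pointwise stabiliser of $F\subseteq S$. The group is \emph{subdegree finite} if every $\Gamma_s$ has only finite orbits, and it has \emph{infinite motion} if each of its non-trivial elements moves infinitely many points.

The \emph{permutation topology} is the topology of pointwise convergence on the discrete set $S$. The sets $\gamma\Gamma_{(F)}$ with $F$ finite are open and closed, and form a neighbourhood basis at $\gamma$. Thus $\Gamma$ is \emph{discrete} if and only if $\Gamma_{(F)}=\{\id\}$ for some finite $F$. We call $\Gamma$ \emph{closed} if it is closed in the group of all permutations of $S$. If $\Gamma$ is locally compact, then $\haar$ denotes a left \emph{Haar measure} on it. We use only that $\haar$ is a left invariant Borel measure which is finite on compact sets.

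A \emph{colouring} is a map $c\colon S\to\{0,1\}$. In a \emph{random colouring} the values $c(s)$ are independent and uniformly distributed. Permutations act on colourings from the right by $(c\gamma)(s)=c(\gamma s)$. For a subgroup $\Delta$ of $\Gamma$, the \emph{stabiliser} of $c$ is $\Delta_c=\{\gamma\in\Delta\mid c\gamma=c\}$. Its index in $\Delta$ equals the size of the orbit $c\Delta$.

\section{Stabiliser subgroups}
\label{sec:stabiliser}

The first lemma is well known. Its only purpose is to provide a Haar measure on the groups considered in \cite{lehner}.

\begin{lem}
\label{lem:lc}
A closed, subdegree finite group $\Gamma$ is locally compact.
\end{lem}

\begin{proof}
The open subgroup $\Gamma_s$ is a closed subset of the product of the finite symmetric groups on its orbits. By Tychonoff's theorem it is compact.
\end{proof}

The second lemma reduces both kinds of sparsity to one combinatorial condition.

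\begin{lem}
\label{lem:sparse}
Let $c$ be a colouring whose orbit under $\Gamma_{(F)}$ is infinite for every finite $F\subseteq S$. Then $\Gamma_c$ is closed and nowhere dense in $\Gamma$. If $\Gamma$ is locally compact, then $\haar(\Gamma_c)=0$.
\end{lem}

\begin{proof}
If $c(\gamma s)\neq c(s)$, then the neighbourhood $\gamma\Gamma_s$ of $\gamma$ misses $\Gamma_c$, so $\Gamma_c$ is closed. By assumption the subgroup $\Gamma_c$ contains no $\Gamma_{(F)}$ with $F$ finite, hence no coset of one, so its interior is empty.

If $\id$ has a compact neighbourhood, then $\Delta=\Gamma_{(F)}$ is compact for some finite $F$. It has finite measure and contains infinitely many disjoint left cosets of $\Delta_c$, all of the same measure. Hence $\haar(\Delta_c)=0$. Elements of $\Gamma_c$ which agree on $F$ lie in the same left coset of $\Delta_c$, so $\Gamma_c$ is a countable union of such cosets and $\haar(\Gamma_c)=0$.
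\end{proof}

Inversion maps $\Gamma_c$ to itself, so the conclusion holds for right Haar measures as well.

\section{Random colourings of sets}
\label{sec:random}

We come to the main argument. It makes no assumption on the motion of $\Gamma$.

\begin{thm}
\label{thm:main}
Let $\Gamma$ be a non-discrete group of permutations of a countable set $S$, and let $c$ be a random colouring of $S$. Almost surely $\Gamma_c$ is closed and nowhere dense in $\Gamma$ and, if $\Gamma$ is locally compact, has Haar measure $0$.
\end{thm}

\begin{proof}
There are only countably many finite sets $F\subseteq S$. By Lemma~\ref{lem:sparse} it therefore suffices to fix one of them and to show that $c\Gamma_{(F)}$ is almost surely infinite.

For $n=1,2,\ldots$ choose $\gamma_n\in\Gamma_{(F)}\setminus\{\id\}$ fixing the points $s_1,t_1,\ldots,s_{n-1},t_{n-1}$, which is possible because $\Gamma$ is not discrete. Let $s_n$ be a point moved by $\gamma_n$ and put $t_n=\gamma_ns_n$.

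Since $\gamma_n$ moves both $s_n$ and $t_n$, the pair $\{s_n,t_n\}$ is disjoint from all earlier pairs. So the events $c(s_n)\neq c(t_n)$ are independent and have probability $\frac12$ each, and almost surely the set $N=\{n\mid c(s_n)\neq c(t_n)\}$ is infinite. For $n\in N$ and $m>n$ we have
\[
(c\gamma_m)(s_n)=c(s_n)\neq c(t_n)=(c\gamma_n)(s_n).
\]
Hence the colourings $c\gamma_n$ with $n\in N$ are pairwise distinct.
\end{proof}

Discrete groups have to be excluded here, because in such a group $\{\id\}$ is open and has positive measure. For the same reason the identity has to be disregarded when the statements of \cite{lehner} are applied to a discrete group. With this understood, the next result contains Theorem~5.6 of \cite{lehner} and, by Lemma~\ref{lem:lc}, also Theorem~5.8.

\begin{cor}
\label{cor:motion}
Let $\Gamma$ have infinite motion and let $c$ be a random colouring. Almost surely $\Gamma_c\setminus\{\id\}$ is nowhere dense and, if $\Gamma$ is locally compact, has Haar measure $0$. More precisely, this holds for $\Gamma_c$ itself if $\Gamma$ is not discrete, and otherwise $\Gamma_c=\{\id\}$ almost surely.
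\end{cor}

\begin{proof}
Only the discrete case remains, for which we repeat the argument of \cite[Theorem~5.5]{lehner}. For each $\gamma\neq\id$ there are infinitely many disjoint pairs $\{s,\gamma s\}$ with $s\neq\gamma s$, so $\gamma$ preserves $c$ with probability $0$. There are only countably many $\gamma$ to consider, since the elements of a discrete group are determined by their values on a fixed finite set.
\end{proof}

\begin{rmk}
For closed, subdegree finite groups with infinite motion, the stabiliser need not be almost surely trivial. This can be seen from a parity construction in the spirit of Cai, F\"urer and Immerman \cite{cfi}. Let $V$ be the vertex set of the rooted tree in which every vertex has three children. Let $\Gamma$ be the additive group of all maps $\gamma\colon V\to\mathbb Z/2\mathbb Z$ whose value at each vertex is the sum of the values at its children. It acts on $S=V\times\mathbb Z/2\mathbb Z$ by $(v,i)\mapsto(v,i+\gamma(v))$. This group is closed and its orbits are finite. Its motion is infinite, since every vertex with value $1$ has a child with value $1$.

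Call $v$ good if $c(v,0)=c(v,1)$. Vertices are good independently with probability $\frac12$. A Galton--Watson process with mean $\frac32$ survives with positive probability, so with positive probability some ray starting at the root consists of good vertices. The indicator function of this ray is a non-trivial element of $\Gamma_c$. The example concerns permutation groups only and does not decide Conjecture~\ref{con:random}.
\end{rmk}

\section{Random colourings of graphs}
\label{sec:graphs}

Finally we let $\Aut G$ act on the vertex set of a graph $G$, and recover \cite[Theorem~6.1]{lehner}.

\begin{thm}
Let $c$ be a random colouring of a connected, locally finite graph $G$. If $\Aut G$ is not discrete, then almost surely $(\Aut G)_c$ is closed, nowhere dense and of Haar measure $0$. If $\Aut G$ is discrete and $G$ has infinite motion, then almost surely $c$ is distinguishing.
\end{thm}

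\begin{proof}
The spheres around a vertex $v$ are finite, cover the vertex set, and are invariant under the stabiliser of $v$. So the vertex set is countable and $\Aut G$ is subdegree finite. It is closed, because the failure of a permutation to be an automorphism is witnessed by the images of two vertices. Now apply Lemma~\ref{lem:lc}, Theorem~\ref{thm:main} and Corollary~\ref{cor:motion}.
\end{proof}

Connectedness is assumed tacitly in \cite{lehner}, where it is needed for subdegree finiteness. Theorem~\ref{thm:main} and Corollary~\ref{cor:motion} apply without it to every countable graph. They give the topological assertion in all cases, and the assertion on Haar measure whenever $\Aut G$ is locally compact.

\end{document}
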